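\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\Vert #1 \Vert^2}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof for Pretzel Knots with Unknotting Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buck, Gibbons and Staron showed that the pretzel knots $P(p,q,2m)$ with unknotting number one lie in four families, indexed by $p+q$, and determined which knots occur in two of them. We give a short proof of their theorem which handles both families at once. In a half-integral surgery, translating a $\Spinc$-structure by the class of the dual knot can change its correction term only a little. We test this at three $\Spinc$-structures on the double branched cover, and the three resulting inequalities leave $P(3,-3,2)$ as the only knot in these families that is not 2-bridge and can have unknotting number one.
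\end{abstract}

\maketitle

\section{Introduction}

A knot $K \subset S^3$ has unknotting number one, written $u(K)=1$, if it is non-trivial but becomes trivial after a single crossing change in some diagram. Since the diagram is not known in advance, one must rule this out by means of invariants. Two classical restrictions are available. The signature of such a knot satisfies $\abs{\sigma(K)} \leq 2$, by Murasugi \cite{Murasugi}. Its double branched cover is a half-integral surgery, by Montesinos \cite{Montesinos}:
\begin{equation}\label{montesinos}
u(K)=1 \quad\Longrightarrow\quad \Sigma(K) \cong \pm S^3_{D/2}(\kappa) \text{ for some knot } \kappa\subset S^3, \text{ where } D=\det K.
\end{equation}

We are concerned with the 3-strand pretzel knots. Those with three odd parameters were dealt with by Kobayashi \cite{Kobayashi} and by Scharlemann and Thompson \cite{ST}. The others can be written as $P(p,q,2m)$ with $p$ and $q$ odd. The order of the parameters is immaterial, and negating all three reflects the knot.

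\subsection{Main Results}

Our purpose is to reprove the following theorem of Buck, Gibbons and Staron \cite{BGS}.

\begin{mthm}
Let $K=P(p,q,2m)$ be a pretzel knot with $m\neq 0$ and $u(K)=1$, reflected if necessary so that $m>0$. Then $p+q\in\{-2,0,2,4\}$, and the following hold.
\begin{enumerate}
\item When $p+q=-2$, the knot $K$ is $P(1,-3,2m)$ or $P(-1,-1,2m)$. These are 2-bridge knots.
\item When $p+q=0$, the knot $K$ is $P(3,-3,2)$. This is not a 2-bridge knot.
\end{enumerate}
\end{mthm}

The restriction on $p+q$ is a quick signature calculation. The substance lies in (1) and (2), both of which come from a single statement about Dehn surgery.

\begin{thm}\label{surgery}
Let $\ell\geq k\geq 3$ be odd and let $m\geq 1$. If $\Sigma(P(k,-\ell,2m))$, with either orientation, is half-integral surgery on a knot in $S^3$, then $k=\ell=3$ and $m=1$.
\end{thm}

We prove this from two general formulae for correction terms: that of Ni and Wu for surgeries, and that of Ozsv\'ath and Szab\'o for plumbings.

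\subsection{Motivation and Earlier Work}

The proof in \cite{BGS} treats the two families separately. For $p+q=-2$ it applies Greene's refinement \cite{Greene} of Donaldson's theorem. For $p+q=0$ it uses the Alexander module to show that $m=1$, and Greene's theorem to find the sign of the crossing change. It then computes all the correction terms of $\Sigma(K)$ and shows, in twenty-one cases, that no labelling of them has the symmetry required by Ozsv\'ath and Szab\'o \cite{OSUnknot}. The argument below needs no lattice embedding, Alexander module, crossing sign or $L$-space criterion, and it has no division into cases.

We know of no other proof of the whole theorem. The nearest later result is due to Issa and McCoy \cite{IM}, who use changemaker lattices to determine when a small Seifert fibred space, bounding a minimal negative-definite plumbing of central weight at most $-2$, is a positive non-integral surgery. This bears on one of the two orientations in Theorem \ref{surgery}, namely the one needed for $p+q=-2$. It does not cover the orientation in which $\Sigma(P(3,-3,2))$ arises.

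Several of our ingredients are borrowed. The signature calculation and the plumbing graph are those of \cite{BGS}. Our obstruction, Proposition \ref{steps}, is a weakened form of the symmetry and monotonicity conditions of \cite{OSUnknot}, which Owens and Strle \cite{OwensStrle} derived from the Ni--Wu formula; see also Gibbons \cite{Gibbons}. The differences of correction terms that appear in it were used by Ni and Wu \cite{NiWuGenus} to bound rational genus, and by Li and Ni \cite{LiNi} to restrict labellings in half-integral finite surgeries. Lee \cite{Lee} has recently applied the same two formulae, by computer, to individual knots. What we add is the way in which the unknown labelling is found: the largest correction terms of $\Sigma(K)$ all come from multiples of one covector, and this determines the labelling without solving any congruence.

\subsection{Organisation}

Section \ref{s:signature} restricts $p+q$. Section \ref{s:steps} extracts the obstruction from the Ni--Wu formula. In Section \ref{s:cases} we compute the few correction terms that are needed, and prove Theorem \ref{surgery} and the Main Theorem. Section \ref{s:remarks} comments on the other two families.

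\section{Preliminary Work: The Signature}\label{s:signature}

\begin{lem}\label{signature}
If $K=P(p,q,2m)$ has $m>0$ and $u(K)=1$, then $p+q\in\{-2,0,2,4\}$.
\end{lem}

\begin{proof}
The standard diagram of $K$ has a checkerboard surface made of two discs and three twisted bands, with Goeritz matrix
$$G=\begin{pmatrix}p+2m&-p\\-p&p+q\end{pmatrix}.$$
Gordon and Litherland's formula \cite[Theorem 6]{GL} expresses $\sigma(K)$ as $\sgn G$ minus the signed count of those crossings at which the two edges of a band are oriented in parallel. These are the crossings in the two odd columns. So, up to an overall choice of sign convention,
$$\sigma(K)=\sgn G-(p+q).$$
Both $\abs{\sigma(K)}$ and $\abs{\sgn G}$ are at most $2$, so the even integer $p+q$ lies between $-4$ and $4$. If it were $-4$, we would have $\det G=pq-8m\leq 4-8m<0$. Then $\sgn G=0$ and $\abs{\sigma(K)}=4$, which is impossible.
\end{proof}

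\section{Correction Terms of Half-Integral Surgeries}\label{s:steps}

Let $Y$ be an oriented rational homology sphere. The group $H^2(Y)$ acts freely and transitively on $\Spinc(Y)$, and each $\ft\in\Spinc(Y)$ has a correction term $d(\ft)=d(Y,\ft)\in\mathbb{Q}$, defined in \cite{OSAbsolute}. It is unchanged by conjugation $\ft\mapsto\overline{\ft}$, and changes sign when the orientation of $Y$ is reversed. We use the Ni--Wu formula in the following form.

\begin{thm}[Ni--Wu]\label{NW}
Let $Y=S^3_{D/2}(\kappa)$, with $D>0$ odd. There are a generator $g$ of $H^2(Y)\cong\Z/D$, a labelling $\ft_i=\ft_0+ig$ of $\Spinc(Y)$ with $\overline{\ft_i}=\ft_{1-i}$, and integers $V_0,V_1,\dots$ with $V_n-V_{n+1}\in\{0,1\}$, such that
$$d(\ft_i)=\frac{(2i-D-1)^2}{8D}-\frac{1+(-1)^i}{4}-2V_{\min\{\lfloor i/2\rfloor,\,\lfloor (D+1-i)/2\rfloor\}}\qquad\text{for } 0\leq i<D.$$
\end{thm}

This is \cite[Proposition 1.6]{NiWu} together with the remark following its proof. The first two terms are the correction terms of $D/2$-surgery on the unknot, which come from \cite[Proposition 4.8]{OSAbsolute} and are written out in \cite[Section 2]{LiNi}. The stated properties of the labelling are recorded in \cite[Section 4]{Wu}, and a proof of the condition on $V_n-V_{n+1}$ is given in \cite{OwensStrle}.

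All we shall retain from the formula is that a step by $g$ is never large, and that every second step is small.

\begin{prop}\label{steps}
Let $Y=\pm S^3_{D/2}(\kappa)$, with $D\geq 3$ odd. Then there is a non-zero $g\in H^2(Y)$ with the following properties.
\begin{enumerate}
\item[(A)] For every $\ft$, we have $\abs{d(\ft+g)-d(\ft)}<\tfrac32$.
\item[(B)] If $\ft\neq\overline{\ft}$, then at least one of $\abs{d(\ft+g)-d(\ft)}$ and $\abs{d(\ft-g)-d(\ft)}$ is less than $\tfrac12$.
\end{enumerate}
\end{prop}

\begin{proof}
Neither property depends on the orientation, so take $Y=S^3_{D/2}(\kappa)$ and $g$ as in Theorem \ref{NW}. Put $h=(D-1)/2$ and $\delta_i=d(\ft_{i+1})-d(\ft_i)$. For $0\leq i\leq h+1$, the subscript of $V$ in the formula is $\lfloor i/2\rfloor$. Subtracting consecutive values gives, for $0\leq i\leq h$,
$$\delta_i=\begin{cases} i/D &\text{if $i$ is even,}\\ i/D-1+2\left(V_{(i-1)/2}-V_{(i+1)/2}\right)=i/D\pm1 &\text{if $i$ is odd.}\end{cases}$$
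Conjugation gives $\delta_{-i}=-\delta_i$. Hence, for $-h\leq i\leq h$, we always have $\abs{\delta_i}<\tfrac32$, and we have $\abs{\delta_i}<\tfrac12$ when $i$ is even. This range contains every residue modulo $D$, which proves (A). The structure $\ft_{-h}=\ft_{1+h}$ is self-conjugate. Any other is $\ft_i$ with $-h<i\leq h$, and (B) holds because one of $i-1$ and $i$ is even.
\end{proof}

Note that (A) and (B) are unaffected by replacing $g$ with $-g$.

\section{The Cases $p+q=0$ and $p+q=-2$}\label{s:cases}

Fix $k,\ell,m$ as in Theorem \ref{surgery}, let $\Sigma=\Sigma(P(k,-\ell,2m))$, and put
$$j=\ell-k,\qquad N=k+2m,\qquad D=k^2+jN.$$
Thus $j\geq0$ is even and $D\geq 9$ is odd. The two families of the Main Theorem correspond to $j=0$ and $j=2$. Since $k^2<(k+2)(k-1)\leq N(k-1)$, we have
\begin{equation}\label{size}
D<N(\ell-1).
\end{equation}

\subsection{The Plumbing}

Suitably oriented, $\Sigma$ is given by surgery on a $0$-framed unknot and three of its meridians, with coefficients $k$, $2m$ and $-\ell$. A Rolfsen twist about each of the first two meridians changes the framing of the central unknot to $-2$, and their coefficients to $-k/(k-1)$ and $-2m/(2m-1)$. Expanding these as continued fractions shows that $\Sigma$ bounds the plumbing $X$ on the tree
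$$\begin{array}{ccccc}
\overset{-2}{v_1}&\text{---}\ \cdots\ \text{---}&\overset{-2}{v_k}&\text{---}\ \cdots\ \text{---}&\overset{-2}{v_{N-1}}\\
&&\big\vert&&\\
&&\underset{-\ell}{v_N}&&
\end{array}$$
in which every vertex of the top row has weight $-2$.

We describe its intersection form in coordinates. Give $\R^N$ the standard basis $e_1,\dots,e_N$, the dot product, and the length $\abs{\,\cdot\,}$. Define
$$\eta=\tfrac1k(1,\dots,1),\qquad \Lambda=\{x\in\Z^N:\eta\cdot x\in\Z\},\qquad Ax=x+j(\eta\cdot x)\eta.$$
The vectors
$$v_i=e_i-e_{i+1}\quad(1\leq i<N),\qquad v_N=-(e_1+\dots+e_k)$$
form a basis of $\Lambda$. We have $v_i\cdot Av_i=2$ for $i<N$ and $v_N\cdot Av_N=k+j=\ell$. Two distinct basis vectors pair under $A$ to $-1$ if they are adjacent in the tree, and to $0$ otherwise. So $H_2(X)$ is $\Lambda$, with intersection form $-x\cdot Ax'$.

The operator $A$ is the identity on $\eta^\perp$ and multiplies $\eta$ by $1+jN/k^2=D/k^2$. Therefore $X$ is negative-definite. As $\Lambda$ has index $k$ in $\Z^N$, we also get $\abs{H_1(\Sigma)}=k^2\det A=D$.

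Regard $c\in\R^N$ as the covector $x\mapsto c\cdot x$, and write $\norm{c}=c\cdot A^{-1}c$. If $c'$ is the orthogonal projection of $c$ to $\eta^\perp$, and $\rho=k^2/D\in(0,1]$, then
\begin{equation}\label{norm}
\norm{c}=\abs{c'}^2+\rho\abs{c-c'}^2=(1-\rho)\abs{c'}^2+\rho\abs{c}^2.
\end{equation}
In particular, $\norm{\eta}=N/D$.

\subsection{Correction Terms of $\Sigma$}

A covector $c$ is \emph{characteristic} if each $c\cdot v_i$ is an integer with the same parity as the weight of $v_i$. Here this says that all the differences $c_i-c_{i'}$ are even integers and that $c_1+\dots+c_k$ is an odd integer. It follows that each $kc_i$ is an odd integer, and that the characteristic covectors with all coordinates equal are exactly the odd multiples of $\eta$.

We use the standard identifications. The $\Spinc$-structures on $\Sigma$ are the classes of characteristic covectors modulo $2A\Lambda$, and conjugation is $c\mapsto -c$. An integral covector $\xi$ determines a class $[\xi]\in H^2(\Sigma)$, which acts by $c\mapsto c+2\xi$.

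Ozsv\'ath and Szab\'o \cite[Corollary 1.5]{OSPlumbed} compute the correction terms of the boundary of any negative-definite plumbing tree in which at most two vertices have weight greater than minus their valence. In our tree only $v_k$ is such a vertex, and their formula reads
\begin{equation}\label{plumb}
d(\ft)=\tfrac14\left(N-\min\left\{\norm{c}:c\text{ is a characteristic covector representing }\ft\right\}\right).
\end{equation}

For odd $\lambda$, let $\s_\lambda$ be the $\Spinc$-structure represented by $\lambda\eta$. The next two lemmas are all that we need to know about \eqref{plumb}.

\begin{lem}\label{line}
If $\lambda$ is odd and $\abs{\lambda}\leq\ell$, then
$$d(\s_\lambda)=\frac N4-\frac{N\lambda^2}{4D}.$$
If moreover $\abs{\lambda}<\ell$, then $\s_\lambda$ is not self-conjugate.
\end{lem}

\begin{proof}
Let $x\in\Lambda$ and $y=\eta\cdot x$. Since $y$ and the $x_i$ are integers, and $\sum x_i=ky$,
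$$x\cdot Ax=\sum x_i^2+jy^2\geq\sum\abs{x_i}+j\abs{y}\geq\ell\abs{y}.$$
Consequently
$$\norm{\lambda\eta+2Ax}-\norm{\lambda\eta}=4(x\cdot Ax+\lambda y)\geq0.$$
So $\lambda\eta$ attains the minimum in \eqref{plumb}, which gives the formula. If $\abs{\lambda}<\ell$, the last inequality is strict for every $x\neq0$. In that case $-\lambda\eta$, having the same norm as $\lambda\eta$, cannot represent $\s_\lambda$.
\end{proof}

\begin{lem}\label{gap}
A characteristic covector $c$ with $\norm{c}\leq\norm{\eta}+2$ is an odd multiple of $\eta$.
\end{lem}

\begin{proof}
Suppose that $c$ is characteristic but is not an odd multiple of $\eta$. Then it has three coordinates $\alpha,\beta,\gamma$ which are not all equal. Their differences are even integers, at least two of them non-zero, so
$$3(\alpha^2+\beta^2+\gamma^2)\geq(\alpha-\beta)^2+(\beta-\gamma)^2+(\gamma-\alpha)^2\geq8.$$
The corresponding coordinates of $c'$ have the same differences, so $\abs{c'}^2\geq\tfrac83$. Each of the other $N-3$ coordinates of $c$ has absolute value at least $1/k$, so $\abs{c}^2\geq\tfrac83+(N-3)/k^2$. By \eqref{norm}, and because $D\geq9$,
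$$\norm{c}\geq\frac83+\frac{N-3}{D}=\norm{\eta}+\frac83-\frac3D>\norm{\eta}+2.\qedhere$$
\end{proof}

\subsection{The Proof of Theorem \ref{surgery}}

\begin{proof}[Proof of Theorem \ref{surgery}]
Suppose that $\Sigma$ or $-\Sigma$ is a half-integral surgery. The slope must be $\pm D/2$, so there is a class $g$ as in Proposition \ref{steps}. We test it three times.

\emph{Step One: $g$ is a small multiple of $[\eta]$.} By Lemma \ref{line}, we may apply (B) at $\s_1$. Thus one of $\s_1\pm g$ has correction term greater than $d(\s_1)-\tfrac12$, and by \eqref{plumb} it has a representative $c$ with $\norm{c}<\norm{\eta}+2$. Lemma \ref{gap} gives $c=(1+2b)\eta$ for some integer $b$. Hence $\pm g=b[\eta]$, and $b\neq0$ because $g\neq0$. Put $a=\abs{b}\geq1$. Changing the sign of $g$ if necessary, we have $g=a[\eta]$, so that
$$\s_\lambda\pm g=\s_{\lambda\pm2a}\quad\text{for every odd }\lambda.$$
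Also $2>\norm{c}-\norm{\eta}=4b(b+1)N/D$ and $b(b+1)\geq a(a-1)$, whence
\begin{equation}\label{first}
2Na(a-1)<D.
\end{equation}

\emph{Step Two: $a=1$.} By \eqref{first} and \eqref{size} we have $2a(a-1)<\ell-1$, so $a<\ell$. Lemma \ref{line} therefore applies to both $\s_{\ell-2a}$ and $\s_\ell=\s_{\ell-2a}+g$, and shows that their correction terms differ by $Na(\ell-a)/D$. By (A),
\begin{equation}\label{second}
2Na(\ell-a)<3D.
\end{equation}
Add \eqref{first} to \eqref{second} and use \eqref{size}:
$$2Na(\ell-1)<4D<4N(\ell-1).$$
Thus $a=1$.

\emph{Step Three: $\ell=3$.} By Lemma \ref{line}, the structure $\s_{\ell-2}$ is not self-conjugate, and its correction term differs from those of its neighbours $\s_\ell$ and $\s_{\ell-4}$ by $N(\ell-1)/D$ and $N(\ell-3)/D$ respectively. By (B), the smaller of these is less than $\tfrac12$. Using \eqref{size} again,
$$2N(\ell-3)<D<N(\ell-1).$$
So $\ell<5$, which forces $k=\ell=3$ and $D=9$. Now \eqref{second} says that $4N<27$. Since $N=3+2m$, we conclude that $m=1$.
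\end{proof}

\subsection{The Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
Lemma \ref{signature} gives the restriction on $p+q$. Suppose that $p+q$ is $0$ or $-2$, and order the parameters so that $p\geq q$. Then $p\geq-1$.

If $p=\pm1$, then $K$ is $P(-1,-1,2m)$, $P(1,-3,2m)$ or $P(1,-1,2m)$. The last of these is the unknot, and so does not occur. The first two have $p+q=-2$. They are 2-bridge, because a column with one crossing can be absorbed into an adjacent rational tangle.

If $p\geq3$, then \eqref{montesinos} and Theorem \ref{surgery}, with $k=p$ and $\ell=-q$, show that $K=P(3,-3,2)$, which has $p+q=0$. Its double branched cover is Seifert fibred over $S^2$ with exceptional fibres of orders $2$, $3$ and $3$. This is not a lens space, so $K$ is not 2-bridge.
\end{proof}

\subsection{Examples}

For $P(5,-5,2)$ we have $N=7$ and $D=25$, and Lemma \ref{line} gives
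$$d(\s_1)=\tfrac{42}{25},\qquad d(\s_3)=\tfrac{28}{25},\qquad d(\s_5)=0.$$
These are three of the values listed for this knot in \cite[Section 5]{BGS}. The first two steps of the proof force $g=\pm[\eta]$. The differences on either side of $\s_3$ are then $\tfrac{14}{25}$ and $\tfrac{28}{25}$, contrary to (B).

For $P(3,-3,2)$ we have $N=5$ and $D=9$, so $d(\s_{-1})=d(\s_1)=\tfrac{10}{9}$ and $d(\s_3)=0$. The differences on either side of $\s_1$ are $0$ and $\tfrac{10}{9}$, which are allowed.

\section{Further Remarks}\label{s:remarks}

Every knot named in parts (1) and (2) of the Main Theorem does have unknotting number one. None has determinant $1$, so all are non-trivial. One crossing change turns $P(1,-3,2m)$ or $P(-1,-1,2m)$ into the unknot $P(1,-1,2m)$. One crossing change turns $P(3,-3,2)$ into $P(3,-1,2)$, which is trivial because it is 2-bridge with determinant $1$.

The families $p+q=2$ and $p+q=4$ are left open by the Main Theorem, and we do not settle them here. They correspond to $j<0$, whereas the proofs of Lemmas \ref{line} and \ref{gap} both use $j\geq0$. These families also contain knots of determinant $1$, about which Proposition \ref{steps} says nothing.

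\begin{thebibliography}{99}

\bibitem{BGS} D. Buck, J. Gibbons and E. Staron, \emph{Pretzel knots with unknotting number one}, arXiv:1109.4560.

\bibitem{Gibbons} J. Gibbons, \emph{Deficiency symmetries of surgeries in $S^3$}, arXiv:1304.0367.

\bibitem{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{Greene} J. E. Greene, \emph{On closed 3-braids with unknotting number one}, arXiv:0902.1573.

\bibitem{IM} A. Issa and D. McCoy, \emph{The realization problem for non-integer Seifert fibered surgeries}, arXiv:1810.01563.

\bibitem{Kobayashi} T. Kobayashi, \emph{Minimal genus Seifert surfaces for unknotting number 1 knots}, Kobe J. Math. \textbf{6} (1989), 53--62.

\bibitem{Lee} S.-J. Lee, \emph{Negative-definite plumbings and new unknotting numbers}, arXiv:2610.25430.

\bibitem{LiNi} E. Li and Y. Ni, \emph{Half-integral finite surgeries on knots in $S^3$}, Ann. Fac. Sci. Toulouse Math. \textbf{24} (2015); arXiv:1310.1346.

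\bibitem{Montesinos} J. M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, in Knots, groups, and 3-manifolds, Ann. of Math. Studies \textbf{84}, Princeton Univ. Press, 1975, 227--259.

\bibitem{Murasugi} K. Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem{NiWu} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem{NiWuGenus} Y. Ni and Z. Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem{OwensStrle} B. Owens and S. Strle, \emph{Immersed disks, slicing numbers and concordance unknotting numbers}, Comm. Anal. Geom. \textbf{24} (2016), 1107--1138.

\bibitem{OSAbsolute} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

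\bibitem{OSPlumbed} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem{OSUnknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Knots with unknotting number one and Heegaard Floer homology}, Topology \textbf{44} (2005), 705--745.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. \textbf{64} (1989), 527--535.

\bibitem{Wu} Z. Wu, \emph{A cabling formula for the $\nu^+$ invariant}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1501.04749.

\end{thebibliography}

\end{document}
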